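# Finite-Assembly Sets of Existential Rules

Claude

*Autonomous unpublished manuscript*

## Decidable Expressive Querying Without a Width Bound

**Abstract.** Feller, Lyon, Ostropolski-Nalewaja and Rudolph proved that entailment of datalog/MSO queries (DaMSOQs) is decidable for rule sets whose universal models have finite cliquewidth. They later extended this to finite partitionwidth. We prove decidability for a strictly larger class, the *finite-assembly sets* (**fas**). The class contains a set of three rules for which all countermodels of a fixed query have infinite width under every MSO-friendly width measure. We also show that entailment is decidable whenever a universal model excludes the *infinite* grid as a minor, even if it contains all finite grids. Among minor-closed conditions, this is optimal. Finally, we show that a natural further extension of **fas** makes entailment undecidable.

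## 1 Introduction

Query entailment under existential rules is undecidable in general. A common way to regain decidability is to require a structurally simple universal model for every database. Finite treewidth gives the class **bts** [3]. Feller et al. [7] introduced the finite-cliquewidth sets (**fcs**) and proved that they have decidable entailment for DaMSOQs, the queries expressible both in datalog and in monadic second-order logic (MSO). To our knowledge, the largest class of this kind so far is that of *finite-partitionwidth sets* (**fps**) [8], which contains both **bts** and **fcs**.

These results use an *MSO-friendly* width measure, one for which MSO satisfiability in models of a given width can be recognized. This method is easily defeated. The leading example of [7] is the set $\mathcal R^\infty_{\rm tran}$:

$$E(x,y)\to\exists z\,E(y,z),\qquad E(x,y)\wedge E(y,z)\to E(x,z).$$

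Read $E$ as temporal precedence, and obtain $\mathcal R_{\rm int}$ by adding a rule that creates intervals:

$$E(x,y)\to\exists z\,\big(\mathit{From}(z,x)\wedge \mathit{To}(z,y)\big).$$

We will see that no MSO-friendly measure covers $\mathcal R_{\rm int}$, although its DaMSOQ entailment problem is decidable.

Our results are as follows.

- We define *assemblies*. They are built with finitely many colors from *thin* structures, which generalize finite partitionwidth, and from decidable ω-categorical structures. DaMSOQ entailment is decidable whenever some finitely universal model is an assembly (Theorem 5).
- The resulting class **fas** strictly contains **fps**. It is not contained in the class of finite-$\mathsf w$ sets for any MSO-friendly measure $\mathsf w$ (Theorem 15).
- Requiring a universal model in a minor-closed class yields decidability if and only if the class omits the infinite grid (Theorem 17). The treewidth criterion requires it to omit a finite grid.
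- Admitting products of a tree with a dense order would make entailment undecidable (Theorem 18).

Several tools come from earlier work. We measure cuts by counting types, following Blumensath [6], and assemblies are iterated generalized sums in the sense of Shelah [16]. Our covers are a variant of the unfolding behind the pebble game for datalog [10, 1]. Datalog evaluation over a dense order is classical [9].

## 2 Preliminaries

**Structures.** Structures are nonempty and countable, over finite relational signatures. We view an instance as a structure in which each constant $c$ is marked by a unary predicate $P_c$. The domain predicate $\top$ of [7] holds everywhere. A nullary predicate is treated as a unary one that holds everywhere or nowhere. The *Gaifman graph* joins two distinct elements if they share an atom.

**Rules and queries.** A knowledge base $(\mathcal D,\mathcal R)$ consists of a database and a finite set of constant-free existential rules. A model is *finitely universal* [4] if each of its finite subsets maps homomorphically into every model. Every universal model is finitely universal. A datalog query is entailed iff it holds in a finitely universal model.

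A *DaMSOQ* is a pair $(\mathfrak q,\Xi)$ of a Boolean datalog query and an MSO sentence that are equivalent on all instances.

We may assume that queries contain no constants. To remove a database constant $c$ from a query, evaluate the query after adding a new element $c$ and closing the atoms under replacement of a $P_c$-element by $c$. This defines a constant-free DaMSOQ whose two constituents are computable. It agrees with the original query on instances, because adding a twin of an element preserves homomorphic equivalence.

**Width measures.** A width measure $\mathsf w$ maps structures to $\mathbb N\cup\{\infty\}$. It is *MSO-friendly* [7] if some algorithm, on input $(n,\Psi)$, halts when the MSO sentence $\Psi$ has a model of width at most $n$, and does not halt when $\Psi$ is unsatisfiable. A *finite-$\mathsf w$ set* is a rule set with a (finitely) universal model of finite width for every database.

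**Interpretations and iteration.** An *MSO interpretation* defines a subset of a structure, and relations on that subset, by MSO formulae. Sentences translate backward through it effectively. A structure is *tree-interpretable* if it is MSO-interpretable in the infinite binary tree expanded by finitely many unary predicates. Countable structures of finite cliquewidth or partitionwidth are tree-interpretable [6, 7, 8].

The *iteration* $A^*$ of a structure $A$ consists of all finite words over $A$. It has the successor relation $\{(w,wa)\}$, the *clone* predicate $\{waa\}$, and, for each relation $R$ of $A$, the relation $\{(wa_1,\dots,wa_n)\mid R(a_1,\dots,a_n)\}$.

We use four published results.

- **(F1)** The MSO theory of the infinite binary tree is decidable [14].
- **(F2)** From an MSO sentence $\Psi$ one can compute $\Psi^*$ such that, for all $A$, we have $A^*\models\Psi$ iff $A\models\Psi^*$ (Muchnik's theorem [17]).
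- **(F3)** The MSO theory of quantifier rank $m$ is preserved when summands of a disjoint union, or a subtree of a labeled tree, are replaced by ones with the same rank-$m$ theory. A sentence about a disjoint union of two distinguished parts is equivalent to a computable Boolean combination of sentences about the parts [16].
- **(F4)** A graph without the $\mathbb N\times\mathbb N$ grid as a minor has a tree decomposition with finite bags $V_t$ such that $\liminf_i|V_{t_i}\cap V_{t_{i+1}}|<\infty$ for every ray $t_1t_2\dots$ of the tree ([15, (2.6)]; see also [2]).

## 3 A Decidability Criterion

We first relax bounded width. Cuts may be arbitrarily complex, provided that their complexity does not tend to infinity along any branch.

**Definition 1.** Let $A$ be a structure, and let $r$ be the maximum of 2 and its arities. For $X\subseteq A$ and equally long tuples $\bar a,\bar b$ from $X$, write $\bar a\approx_X\bar b$ if $\bar a\bar c$ and $\bar b\bar c$ have the same atomic type for every, possibly empty, $\bar c$ outside $X$. The *index* of $X$ is the number of $\approx_X$-classes of tuples of lengths $1,\dots,r$.

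A *decomposition* of $A$ is a finitely branching rooted tree whose leaves are the elements of $A$ and in which every node has a leaf below it. We write $X_v$ for the set of leaves below $v$, and call its index the index of $v$.

The structure $A$ is *thin* if it has a decomposition in which the indices have finite limit inferior along every infinite branch. ◇

Throughout, "below" and "above" include equality. The next definition generalizes cliquewidth expressions by letting a whole structure govern how the arguments of a sum are linked.

**Definition 2.** A *$\Gamma$-tree* is a countable rooted tree, given by its child relation, together with relations from a signature $\Gamma$ that hold only among children of a common node. The $\Gamma$-structure $H_u$ on the children of an inner node $u$ is its *local structure*.

A *scheme* $\sigma$ for a signature $\Sigma$ consists of:

- a bound $r$ on the arities of $\Sigma$;
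- a finite set of colors $\mathbb L\supseteq\{1,\dots,r\}$;
- a function $f$ that maps an atomic $\Gamma$-type of an $m$-tuple and $m$ colors to a color, for $1\le m\le r$;
- a set $\mathbb L_R\subseteq\mathbb L$ for each $R\in\Sigma$.

Let $\bar a=(a_1,\dots,a_m)$, with $1\le m\le r$, be leaves below a node $u$. If $u$ is a leaf, put $\mathrm{col}_u(\bar a)=m$. Otherwise, let $c_i$ be the child of $u$ above $a_i$. Let $\ell_i$ be the color at $c_i$ of the subsequence of $\bar a$ lying below $c_i$. Put

$$\mathrm{col}_u(\bar a)=f\big(\mathrm{atp}_{H_u}(c_1,\dots,c_m),\ \ell_1,\dots,\ell_m\big).$$

The *value* $\mathrm{val}_\sigma(\mathcal T)$ of a $\Gamma$-tree $\mathcal T$ with at least one leaf is the structure on its leaves in which $R(\bar a)$ holds iff the color of $\bar a$ at the root lies in $\mathbb L_R$. ◇

The map $\mathrm{val}_\sigma$ is an MSO interpretation: a formula guesses the colors at the finitely many nodes above $\bar a$ and checks them locally.

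Fix a list $\mathfrak K$ of ω-categorical structures, finite ones allowed, whose first-order theories are uniformly decidable. Each comes with finitely many designated unary predicates, its *sorts*, which partition it into nonempty sets.

We require $\mathfrak K$ to contain all *order-definable* structures. In these, each sort is a copy of the set of increasing $d$-tuples of rationals for some $d\ge0$, and the relations are given by quantifier-free formulae over $(\mathbb Q,<)$. Other structures, such as the random graph or the countable atomless Boolean algebra, may be added.

**Definition 3.** Let $K\in\mathfrak K$, and let $\Gamma$ contain its signature. A *blueprint* for $K$ is a $\Gamma$-tree $\mathcal B$ with at least one leaf, in which some nodes are *marked*. A marked node has exactly one child for each sort, labeled by that sort alone.

The tree $\mathcal B[K]$ arises by giving each marked node the local structure $K$ and placing under each element a copy of the subtree for its sort. Formally, its nodes are the pairs $(v,\beta)$, where $v$ is a node of $\mathcal B$ and $\beta$ maps each marked proper ancestor $u$ of $v$ to an element of $K$. This element must have the sort of the child of $u$ above $v$. Copies of unmarked nodes keep their local structures.

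An *assembly* is a structure isomorphic to some $\mathrm{val}_\sigma(\mathcal B[K])$, where all local structures of $\mathcal B$ are thin. ◇

Every thin structure is an assembly. Use it as the local structure of an unmarked root, and let $f$ record atomic types.

**Definition 4.** A rule set $\mathcal R$ is a *finite-assembly set* (**fas**) if, for every database $\mathcal D$, some finitely universal model of $(\mathcal D,\mathcal R)$ is an assembly. ◇

**Theorem 5.** A single algorithm decides $(\mathcal D,\mathcal R)\models(\mathfrak q,\Xi)$ for all DaMSOQs and all knowledge bases that have an assembly as a finitely universal model. In particular, DaMSOQ entailment is decidable for every **fas** rule set.

Call a structure *approximable* if every MSO sentence true in it has a tree-interpretable model. Theorem 5 rests on two statements, which we prove in Section 4.

**Theorem 6.** Every thin structure is approximable. So is every blueprint whose local structures are thin.

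**Theorem 7.** Given $K\in\mathfrak K$, a scheme $\sigma$, a first-order sentence $\Phi$ and a DaMSOQ $(\mathfrak q,\Xi)$, one can compute an MSO sentence $\Psi$ such that, for every blueprint $\mathcal B$ for $K$,

$$\mathcal B\models\Psi\quad\text{iff}\quad \mathrm{val}_\sigma(\mathcal B[K])\models\Phi\wedge\neg\mathfrak q.$$

*Proof of Theorem 5.* Entailment is semidecidable, since we can evaluate $\mathfrak q$ on the finite stages of the chase. In parallel, we run the following search for non-entailment.

Let $\Phi$ be the conjunction of $\mathcal R$ with the existential closure of $\mathcal D$, including the atoms $P_c(c)$. Enumerate all $K\in\mathfrak K$, all schemes $\sigma$, and all MSO interpretations $\iota$ over labeled binary trees. For each choice, compute $\Psi$ by Theorem 7. Being a blueprint for $K$ is MSO-expressible. Hence (F1) decides whether some labeling of the binary tree is mapped by $\iota$ to a blueprint satisfying $\Psi$. If so, report non-entailment.

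If the search succeeds, then $\Phi\wedge\neg\mathfrak q$ has a model. The chase maps homomorphically into that model, so the query is not entailed.

Conversely, suppose that the query is not entailed. The finitely universal model $\mathrm{val}_\sigma(\mathcal B[K])$ then satisfies $\Phi\wedge\neg\mathfrak q$, so $\mathcal B\models\Psi$. By Theorem 6, some tree-interpretable blueprint satisfies $\Psi$, and the search succeeds. ∎

## 4 Assemblies and Their Properties

### 4.1 Thin Structures and MSO

We begin with closure properties of approximability.

**Lemma 8.**

1. Approximability is preserved by adding unary predicates and by MSO interpretations.
2. It is preserved by countable disjoint unions over a common signature.
3. If all local structures of a $\Gamma$-tree are approximable, then so are the tree and its values.

*Proof.* (1) Quantify the added predicates existentially, or translate the sentence backward. Tree-interpretable structures are closed under both operations.

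(2) Fix a quantifier rank $m$. There are finitely many rank-$m$ theories, each given by one sentence. For each theory occurring among the summands, choose one tree-interpretable model and substitute it for the summands with that theory. By (F3), the union keeps its rank-$m$ theory. The new union is tree-interpretable: put the labeled tree for the $n$-th summand at node $1^n0$, with a label naming which of the finitely many interpretations to apply.

(3) We may assume that the tree has an inner node. Let $A$ be the disjoint union of its local structures, which is approximable by (2). Write $A^-$ for $A^*$ without the clone predicate. Sending each node to the word of non-root nodes on its root path embeds the tree in $A^-$ as an induced substructure. By (1), it suffices to show that $A^-$ is approximable.

If $A^-\models\Psi$, then $A\models\Psi^*$ by (F2). Some tree-interpretable $A_0$ therefore satisfies $\Psi^*$, and $A_0^-\models\Psi$. To see that $A_0^-$ is tree-interpretable, code a word $s_1\dots s_n$ of tree nodes by $s_1\#\dots s_n\#$ in the tree $\{0,1,\#\}^*$, and repeat the labeling after each $\#$. Labeled ternary trees are tree-interpretable. ∎

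The next lemma cuts a decomposition at nodes of bounded index, while controlling the remaining indices.

**Lemma 9.** Let $T$ be a decomposition of an infinite structure $A$. Let $N$ be a set of nodes of bounded index that contains the root and all leaves. For each inner node $s\in N$, let $T_s$ consist of the nodes $v$ below $s$ with no node of $N$ strictly between $s$ and $v$.

Then $A$ is a value of a $\Gamma$-tree on $N$ whose local structure $H_s$ has $T_s$ as a decomposition. Moreover, there is a constant $c$ such that a node of $T_s$ with finite index $j$ in $A$ has index at most $c(j+1)^c$ in $H_s$.

*Proof.* Order $N$ as in $T$. The children of $s$ in this tree are the leaves of $T_s$. Let $k\ge r$ bound the indices on $N$. For each $s\in N$, number the $\approx_{X_s}$-classes from $\{1,\dots,k\}$. At leaves, use the length of the tuple as its number.

Let $t_1,\dots,t_m$ be leaves of $T_s$, with $m\le r$. Say that $\bar a$ has *shape* $(\bar t,\bar\ell)$ if, for each $i$, we have $a_i\in X_{t_i}$ and the subsequence of $\bar a$ in $X_{t_i}$ has number $\ell_i$ at $t_i$. We observe:

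(∗) If all $t_i$ lie below $v\in T_s$, then any two tuples of shape $(\bar t,\bar\ell)$ are $\approx_{X_v}$-equivalent.

To see this, exchange the subsequences one at a time. When the subsequence in $X_{t_i}$ is exchanged, all other entries and all parameters outside $X_v$ lie outside $X_{t_i}$. Atomic types are therefore preserved.

Let $Q_{\bar\ell,\ell}(\bar t)$ hold in $H_s$ iff some tuple of shape $(\bar t,\bar\ell)$ has number $\ell$ at $s$. By (∗), at most one $\ell$ qualifies. Let $f$ return this $\ell$, and an arbitrary color if there is no unique one. By induction, $\mathrm{col}_s(\bar a)$ is the number of $\bar a$ at $s$. At the root, this number determines the atomic type of $\bar a$. Thus $A$ is a value of the tree.

For the bound, let $v\in T_s$ have index $j$ in $A$, and let $Z$ be the set of leaves of $T_s$ below $v$. The *profile* of a tuple $\bar t$ from $Z$ records:

- its equality type;
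- for each sequence $\bar u=(t_{i_1},\dots,t_{i_p})$ with $1\le p\le r$ and each $\bar\ell$, the $\approx_{X_v}$-class of the tuples of shape $(\bar u,\bar\ell)$, or the fact that there are none.

There are at most $c(j+1)^c$ profiles, where $c$ depends only on $k$ and $r$.

Suppose that $\bar t$ and $\bar t'$ have the same profile. Consider a true atom $Q_{\bar\ell,\ell}(\bar u)$ whose entries come from $\bar t$ or from outside $Z$, and let $\bar a$ witness it. Replace the subsequence of $\bar a$ in $X_v$ by a $\approx_{X_v}$-equivalent one of the corresponding shape over $\bar t'$. Since $X_v\subseteq X_s$, its number at $s$ is unchanged. So the atom stays true when $\bar t$ is replaced by $\bar t'$. By symmetry, $\bar t\approx_Z\bar t'$ in $H_s$. ∎

*Proof of Theorem 6.* Let $T$ witness that $A$ is thin, and let $\mu(v)$ be the index of $v$ in $A$. Suppose that $A$ is not approximable.

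We construct non-approximable structures $A=A_0,A_1,\dots$ with decompositions $T=T_0\supseteq T_1\supseteq\cdots$, each a connected part of $T$. We maintain that the index of $v\in T_n$ in $A_n$ is at most $g_n(\mu(v))$ whenever $\mu(v)$ is finite, for some nondecreasing $g_n:\mathbb N\to\mathbb N$.

Finite structures are approximable, so $A_n$ is infinite. Let $N$ consist of the root of $T_n$, its leaves, and its nodes with $\mu\le n$. These nodes have bounded index in $A_n$. Indeed, the index of the root is at most the number of atomic types, leaves have index $r$, and the other nodes have index at most $g_n(n)$.

Apply Lemma 9. By Lemma 8(3), some $H_s$ is not approximable. Put $A_{n+1}=H_s$ and $T_{n+1}=(T_n)_s$. The bound in Lemma 9 preserves the invariant. Furthermore, every node of $T_{n+1}$ other than its root and its leaves has $\mu>n$.

Let $B_n$ be the set of infinite branches of $T$ that pass through the root of $T_n$ and then remain in $T_n$. It is closed, and it is nonempty by König's lemma. The sets $B_n$ decrease, so by compactness some branch lies in all of them. On this branch, $\mu$ eventually exceeds every $n$. This contradicts thinness.

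The statement about blueprints now follows from Lemma 8, as the marking is a unary predicate. ∎

### 4.2 Marked Nodes and Datalog

An ω-categorical structure can have an undecidable MSO theory, so we cannot evaluate $\Xi$ on an assembly directly. Instead, we replace $K$ by a tree-like structure that behaves like $K$ on small sets.

**Lemma 10.** For $K\in\mathfrak K$ and $k\ge2$, there are a structure $C$, a family of subsets of $C$ called *bags*, and a map $\pi:C\to K$ with the following properties.

1. Every element lies in a bag, and $\pi$ is a partial isomorphism on each bag.
2. If $Z$ is contained in a bag, $|Z|<k$ and $a\in K$, then $Z\cup\{e\}$ is contained in a bag for some $e$ with $\pi(e)=a$.
3. The MSO theory of $C$, expanded by the $k$-ary relation "lie in a common bag", is decidable uniformly in $K$ and $k$.

*Proof.* By ω-categoricity, only finitely many formulae in the variables $x_1,\dots,x_k$ are inequivalent in $K$. We can compute representatives by closing the atomic formulae under Boolean operations and the quantifiers $\exists x_i$, testing equivalence at each step. Call the minimal satisfiable representatives *types*.

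A type $\theta'$ is an *$i$-variant* of $\theta$ if the tuples of type $\theta$ satisfy $\exists x_i\theta'$. As this formula uses only $x_1,\dots,x_k$, it holds of all such tuples or of none.

Fix the type $\theta(\varepsilon)$ of some tuple $\bar a(\varepsilon)=(a,\dots,a)$. The empty word $\varepsilon$ is a *play*. If $w$ is a play, $\theta'$ is an $i$-variant of $\theta(w)$ and $n\in\mathbb N$, then $w'=w(i,\theta',n)$ is a play with $\theta(w')=\theta'$. Choose tuples $\bar a(w')$ so that, as $n$ varies, they run through all tuples of type $\theta'$ that agree with $\bar a(w)$ outside position $i$. Repetitions are allowed.

We also assign a $k$-tuple $\bar e(w)$ of plays to each play. Put $\bar e(\varepsilon)=(\varepsilon,\dots,\varepsilon)$, and obtain $\bar e(w')$ from $\bar e(w)$ by changing entry $i$. If $\theta'$ implies $x_i=x_j$ for some $j\ne i$, copy entry $j$. Otherwise, use the new element $w'$.

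The elements of $C$ are the entries of these tuples, and the entries of each $\bar e(w)$ form a bag. By induction, $\bar e(w)$ and $\bar a(w)$ have the same equality type, and $\pi(\bar e(w))=\bar a(w)$ defines a map $\pi$. Let a relation hold of a tuple in $C$ iff the tuple lies in a bag and the relation holds of its image. This gives (1).

For (2), let $Z$ lie in the bag of $w$. Choose a position $i$ such that the other positions of $\bar e(w)$ contain $Z$. Some extension of $w$ changes entry $i$ of $\bar a(w)$ to $a$, and its bag is as required.

For (3), code the plays as a regular set of binary words, writing $n$ in unary. A finite automaton can follow an element through the positions of $\bar e(w)$ as the play grows. Hence "$e$ is entry $i$ of $\bar e(w)$" is MSO-definable. The relations on a bag are read off from $\theta(w)$. So the expanded structure is effectively interpretable in the unlabeled binary tree, and (F1) applies. ∎

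Fix the data of Theorem 7, with $\Phi$ in prenex form. Choose $k\ge\max(2,r)$ to bound the number of quantifiers of $\Phi$ and the number of variables in each rule of $\mathfrak q$. Take $C$ from Lemma 10, and form $\mathcal B[C]$ as in Definition 3. The map $(v,\beta)\mapsto(v,\pi\circ\beta)$, again called $\pi$, sends $\mathcal B[C]$ to $\mathcal B[K]$.

A set $Z$ of leaves of $\mathcal B[C]$ is *coherent* if, at every copy of a marked node, the children lying above members of $Z$ are contained in a bag. Let $I=\mathrm{val}_\sigma(\mathcal B[K])$. Let $J$ be $\mathrm{val}_\sigma(\mathcal B[C])$ with all atoms on incoherent tuples removed, expanded by a $k$-ary predicate for coherence.

**Lemma 11.** The map $\pi:J\to I$ is a $\Sigma$-homomorphism, and it is a partial $\Sigma$-isomorphism on each coherent set. If $Z$ is coherent, $|Z|<k$ and $b\in I$, then $Z\cup\{a\}$ is coherent for some $a$ with $\pi(a)=b$.

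*Proof.* Consider the nodes above a coherent set. By Lemma 10(1), $\pi$ preserves the atomic types of siblings among these nodes, including inequalities. So $\pi$ is injective on them, and it preserves the colors of tuples from the set. This gives the partial isomorphism. As all atoms of $J$ are coherent, $\pi$ is a homomorphism.

For the last claim, lift the path from the root to $b$, one step at a time. At an unmarked node, the next step has a unique lift. At a marked node, apply Lemma 10(2) to the set of its children above members of $Z$, which may be empty. The lifted path ends in the required leaf $a$. ∎

Obtain $\Phi^{\rm coh}$ from $\Phi$ by restricting its $j$-th quantifier to those $x_j$ for which $\{x_1,\dots,x_j\}$ is coherent.

**Lemma 12.** We have $I\models\Phi$ iff $J\models\Phi^{\rm coh}$, and $I\models\mathfrak q$ iff $J\models\mathfrak q$.

*Proof.* For a coherent tuple $\bar a$, a subformula of $\Phi$ holds of $\pi\bar a$ iff its restricted version holds of $\bar a$. This follows by induction from Lemma 11: the partial isomorphism handles the quantifier-free part, and the extension property handles the quantifiers.

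If $J\models\mathfrak q$, then $I\models\mathfrak q$ because $\pi$ is a homomorphism. For the converse, we show by induction on derivations that if $P(\bar b)$ is derived over $I$, then $P(\bar a)$ is derived over $J$ for every coherent $\bar a$ with $\pi\bar a=\bar b$.

Consider the rule application that derives $P(\bar b)$. Assign $\bar a$ to the head variables, which is consistent because $\pi$ is injective on $\bar a$. Use Lemma 11 to lift the values of the remaining variables, keeping the assignment coherent. The extensional body atoms hold by the partial isomorphism, and the intensional ones hold by induction. Thus $P(\bar a)$ is derived. Taking $P=\mathtt{Goal}$ finishes the proof. ∎

*Proof of Theorem 7.* By Lemma 12, $I\models\Phi\wedge\neg\mathfrak q$ iff $J\models\Phi^{\rm coh}\wedge\neg\Xi$. It remains to translate MSO sentences about $J$ into MSO sentences about $\mathcal B$.

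We define a directed graph $G$ inside $(\mathcal B\sqcup C)^*$. Its vertices are the one-letter words $v$ with $v\in\mathcal B$, and the two-letter words $ue$ with $u$ marked and $e\in C$. Put $\nu(v)=v$, and let $\nu(ue)$ be the child of $u$ with the sort of $e$.

If $\nu(x)$ is unmarked, the successors of $x$ are the children of $\nu(x)$. Otherwise, $x$ is marked and its successors are all words $\nu(x)e$. The $\Gamma$-relations and the bag relation are inherited from the iteration. This defines an MSO interpretation.

The tree $\mathcal B[C]$ is isomorphic to the tree of paths of $G$ that start at the root of $\mathcal B$. These paths form an MSO-definable subset of $G^*$. Indeed, an edge from $x$ to $y$ is visible between the clone $wxx$ and its sibling $wxy$. The local structures are inherited from $G^*$. Finally, $J$ is MSO-interpretable in $\mathcal B[C]$ with its marks and bags.

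None of these interpretations depends on $\mathcal B$. Backward translation and two applications of (F2) give a sentence about $\mathcal B\sqcup C$. By (F3) and Lemma 10(3), we can compute an equivalent sentence about $\mathcal B$ alone. ∎

### 4.3 Thinness, Partitionwidth and Grids

**Lemma 13.** Tree-interpretable structures are thin. Hence $\mathbf{fps}\subseteq\mathbf{fas}$.

*Proof.* Attach a new leaf to each node of the labeled binary tree that represents an element, and delete the nodes with no such leaf below them. This gives a decomposition. Let $m$ bound the quantifier rank of the interpretation. By (F3), the $\approx_{X_v}$-class of a tuple is determined by its rank-$m$ type in the subtree at $v$. The number of such types is bounded independently of $v$. ∎

**Lemma 14.** A structure whose Gaifman graph has no $\mathbb N\times\mathbb N$ grid minor is thin.

*Proof.* Suppose that a set $X$ has $n$ neighbors outside $X$. Tuples from $X$ with the same atomic type over these neighbors are $\approx_X$-equivalent. So the index of $X$ is bounded by a function of $n$.

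Root the tree decomposition given by (F4). Let $Y_t$ be the set of elements whose topmost bag is at or below $t$. Discard the nodes with $Y_t=\emptyset$, leaving a countable tree. If $t$ has parent $p$, all outside neighbors of $Y_t$ lie in $V_t\cap V_p$.

Make each element a leaf child of its topmost node. If $t$ has the original children $t_1,t_2,\dots$, insert a path $t^1,t^2,\dots$ below $t$ and attach $t_j$ to $t^j$. The result is a decomposition. The set below $t^j$ is $Y_{t_j}\cup Y_{t_{j+1}}\cup\cdots$, and its outside neighbors lie in the finite set $V_t$.

An infinite branch either eventually stays on one inserted path, where the indices are bounded, or follows a ray of the original tree, where (F4) applies. ∎

For example, the disjoint union of all finite grids is thin, although its cliquewidth and partitionwidth are infinite.

## 5 Comparing FAS and Width-Based Classes

### 5.1 Beyond MSO-Friendly Measures

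**Theorem 15.** The rule set $\mathcal R_{\rm int}$ is **fas**. There is a union of conjunctive queries, not entailed by $(\{E(a,b)\},\mathcal R_{\rm int})$, all of whose countermodels have infinite width under every MSO-friendly measure. In particular, $\mathbf{fps}\subsetneq\mathbf{fas}$.

We prove membership for a whole family of rule sets. Recall that a rule is *frontier-guarded* if one of its body atoms contains all its frontier variables.

**Lemma 16.** Let $\mathcal R_1$ be a $\top$-free rule set whose Skolem chase terminates on every database, and let $\mathcal R_2$ be frontier-guarded. Suppose that, in the sequence $\mathcal R^\infty_{\rm tran},\mathcal R_1,\mathcal R_2$, no head predicate of a later set occurs in an earlier one. Then the union of the three sets is **fas**.

*Proof.* Given $\mathcal D$, add a copy $\{c\}\times\mathbb Q$ for each constant $c$ that is the target of an $E$-atom. Order this copy by $E$, put it after $c$, and close $E$ transitively. The result $U_0$ is a model of $(\mathcal D,\mathcal R^\infty_{\rm tran})$. It is finitely universal, because every model has an infinite $E$-path starting at each such $c$.

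Let $U_1$ be the Skolem chase of $U_0$ under $\mathcal R_1$, and let $U$ be the Skolem chase of $U_1$ under $\mathcal R_2$. By the assumption on predicates, $U$ satisfies all three rule sets. Each finite part of $U$ is derived from a finite part of $U_0$, so $U$ is finitely universal. The group $\mathrm{Aut}(\mathbb Q,<)$ acts on $U$ by automorphisms.

The Skolem terms of $U_1$ have bounded depth. To see this, collapse $U_0$ to the database containing all atoms over one constant, as in [11]. The collapse extends to a depth-preserving map into the finite chase of that database.

Now consider the applications $\tau=(\rho,\bar t)$ of rules $\rho\in\mathcal R_2$, where $\bar t$ is the image of the frontier. The *bag* of $\tau$ consists of $\bar t$ and the nulls that $\tau$ creates. Call $\tau$ *initial* if $\bar t$ lies in $U_1$. Otherwise, make $\tau$ a child of an earlier application that created its guard atom. The bag of that application contains $\bar t$.

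In the resulting forest, the bags containing a given new null form a connected set. The new nulls are thus partitioned into sets $N_\tau$, one for each initial $\tau$. Intrinsically, $N_\tau$ consists of the nulls whose Skolem term contains a null created by $\tau$, so the partition respects the group action. An atom that meets $N_\tau$ has all its entries in $N_\tau$ or in the frontier tuple of $\tau$.

For nonempty $N_\tau$, define a structure $H_\tau$ on $N_\tau$. For each predicate and each way of filling some, but not all, of its positions with frontier entries of $\tau$, it has the relation formed by the remaining positions. The bags show that $H_\tau$ has finite treewidth, so it is thin by Lemma 14. Its isomorphism type depends only on the orbit of $\tau$.

Let $K$ consist of the elements of $U_1$ and the initial $\tau$ with $N_\tau\neq\emptyset$. Give it the atoms of $U$ over elements of $U_1$, and relations linking each $\tau$ to its frontier entries. By the depth bound, each element of $K$ is one of finitely many expressions filled with an increasing tuple of rationals. The instances of one expression form an orbit, and we take these orbits as sorts. All relations of $K$ are invariant under the group, so $K$ is order-definable.

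Take a blueprint with a marked root. Its children for the sorts of $U_1$ are leaves. Its child for the sort of $\tau$ has the local structure $H_\tau$, whose elements are leaves. Let the colors at these children record atomic types in $H_\tau$.

It remains to check that a scheme can determine the atoms of $U$ at the root.

- Atoms over $U_1$ are read off from $K$.
- No atom meets two different sets $N_\tau$.
- For a tuple meeting exactly one $N_\tau$, its atomic type in $K$ shows which other entries are frontier entries of $\tau$. Its color at $\tau$ then determines whether the atom holds.

Hence $U$ is an assembly. ∎

*Proof of Theorem 15.* Lemma 16 applies with the interval rule as $\mathcal R_1$ and $\mathcal R_2=\emptyset$. Let $\mathfrak q$ be

$$\exists xyz\ E(x,y)\wedge\big((\mathit{From}(z,x)\wedge \mathit{From}(z,y))\vee(\mathit{To}(z,x)\wedge \mathit{To}(z,y))\big).$$

In the Skolem chase, $E$ is acyclic and each interval has unique endpoints. So $\mathfrak q$ is not entailed.

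Let $I$ be any countermodel. An $E$-loop, together with its interval, would match $\mathfrak q$. Hence $E$ is a strict order in $I$, and it contains a chain $c_0,c_1,\dots$. For $i<j$, choose an interval $z_{ij}$ from $c_i$ to $c_j$. Since $\mathfrak q$ fails, $c_i$ is its only *From*-successor in the chain, and $c_j$ is its only *To*-successor there.

For a finite set $W$ of Wang tiles, use set variables $X$ and $Z_t$ for $t\in W$. Write $t(x,y)$ for $\exists z\in Z_t\,(\mathit{From}(z,x)\wedge\mathit{To}(z,y))$. Let the MSO sentence $\Psi_W$ say that these sets can be chosen so that:

- $X$ is nonempty, $E$ is a strict linear order $<$ on $X$, and each $x\in X$ has an immediate successor $x^+\in X$;
- each pair $x<y$ in $X$ satisfies some $t(x,y)$;
- for $x^+<y$, the facts $t(x,y)$ and $t'(x^+,y)$ imply horizontal compatibility of $t,t'$;
- for $x<y$, the facts $t(x,y)$ and $t'(x,y^+)$ imply vertical compatibility of $t,t'$.

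If $\Psi_W$ is satisfiable, then $W$ tiles arbitrarily large squares, and hence the plane. If $W$ tiles the plane, then $I\models\Psi_W$: take the chain as $X$, and put $z_{ij}$ into $Z_t$ when position $(i,j)$ carries $t$.

Suppose that $\mathsf w(I)=n<\infty$ for an MSO-friendly $\mathsf w$. The algorithm for $\mathsf w$ then halts on $(n,\Psi_W)$ exactly when $W$ tiles the plane. Non-tileability is also semidecidable, which contradicts the undecidability of tiling [5]. ∎

### 5.2 The Limits of the Criterion

For minor-closed conditions, Theorem 5 reaches the exact boundary of decidability.

**Theorem 17.** Let $\mathcal C$ be a minor-closed class of countable graphs. The following are equivalent.

1. Some algorithm decides DaMSOQ entailment for all knowledge bases that have a universal model with Gaifman graph in $\mathcal C$.
2. The $\mathbb N\times\mathbb N$ grid is not in $\mathcal C$.

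The same holds for finitely universal models.

*Proof.* If (2) holds, then (1) follows from Lemma 14 and Theorem 5. Conversely, Feller et al. [7, Sections 5.2 and 5.3] give a fixed knowledge base with undecidable DaMSOQ entailment. The Gaifman graph of its universal model $\mathcal G_\infty$ is the infinite grid with one isolated vertex added. This graph is a minor of the infinite grid. ∎

Theorem 5 suggests a more liberal criterion. One might admit every structure on $A\times K$, for tree-interpretable $A$ and order-definable $K$, whose relations are Boolean combinations of relations and equalities on the two factors. This fails already when $A$ is an infinite path.

**Theorem 18.** Let $U$ be the structure on $\mathbb N\times\mathbb Q_{\ge0}$ with the atoms

$$Z((0,p)),\qquad S((n,p),(n{+}1,p)),\qquad T((n,p),(n,p'))\ \text{ for }p<p'.$$

Then $U$ is a finitely universal model of a knowledge base with undecidable DaMSOQ entailment.

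*Proof.* Take the database $\{Z(a)\}$, with $a=(0,0)$. The rules are transitivity of $T$ and

$$Z(x)\to\exists y\,(T(x,y)\wedge Z(y)),\qquad Z(x)\to\exists y\,S(x,y),$$
$$S(x,y)\to\exists z\,S(y,z),\qquad T(x,y)\wedge S(x,x')\wedge S(y,y')\to T(x',y').$$

The structure $U$ satisfies them. Every model has an infinite $T$-path of $Z$-elements starting at $a$, with an infinite $S$-path from each of these. Transitivity and the last rule supply the remaining $T$-atoms. So $U$ is finitely universal.

In an arbitrary instance, let $\sim$ be the equivalence relation generated by $S$. Let $\prec$ be the transitive closure of ${\sim}\circ T\circ{\sim}$. Both relations are definable in datalog and in MSO. Put

$$M_0(x,x')=T(x,x'),$$
$$M_{1}(x,x')=\exists u\,(T(x,u)\wedge S(u,x')),$$
$$M_{-1}(x,x')=\exists u\,(T(x,u)\wedge S(x',u)).$$

Given a two-counter machine with initial state $s_0$, define a datalog query as follows. It has the rule $Z(x)\to C_{s_0}(x,x)$. For each transition from $s$ to $s'$ that changes the counters by $\delta,\epsilon\in\{-1,0,1\}$, it has the rule

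$$C_s(x,y)\wedge M_\delta(x,x')\wedge M_\epsilon(y,y')\wedge x'\sim y'\ \to\ C_{s'}(x',y').$$

Zero tests add $Z(x)$ or $Z(y)$ to the body. The query holds if some $C_{\rm halt}$-atom is derived, or if $x\prec x$ for some $x$.

In $U$, the relation $\prec$ is irreflexive, and the first coordinates of $x$ and $y$ track the counters. Hence the query is entailed iff the machine halts, which is undecidable [12].

It remains to give an equivalent MSO sentence. It says that either $x\prec x$ for some $x$, or there are a set $Y$ and disjoint sets $X_s$, one per state, such that:

- each $x\in\bigcup_sX_s$ has exactly one partner $y(x)\in Y$ with $x\sim y(x)$;
- some element of $X_{\rm halt}$ is reachable from an element $x\in X_{s_0}$ with $Z(x)$ and $y(x)=x$.

Here a step leads from $x\in X_s$ to $x'\in X_{s'}$ if a transition rule derives $C_{s'}(x',y(x'))$ from $C_s(x,y(x))$.

This sentence implies the query. Conversely, suppose that $\prec$ is irreflexive and that $C_{s_0}(x_0,y_0),\dots,C_{s_n}(x_n,y_n)$ is a halting derivation. Then $x_i\sim y_i$ and $x_0\prec\dots\prec x_n$. So the $x_i$ are distinct, and $x_i\sim y_j$ forces $i=j$. The sets $Y=\{y_0,\dots,y_n\}$ and $X_s=\{x_i\mid s_i=s\}$ witness the sentence. ∎

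Counter machines were used for path queries over grids in [13]. In our reduction, the order on the rows is what makes the query MSO-definable. The rows of $U$ are identical paths, as under a marked node, but any two are linked by a matching. Describing that matching would take infinitely many colors, so the finite color set of Definition 2 is essential.

## 6 Conclusions and Future Work

DaMSOQ entailment is decidable for a class of rule sets strictly larger than **fcs** and **fps**, and MSO-friendly countermodels are not necessary for decidability. Among minor-closed conditions on universal models, the infinite grid is the only obstruction. We leave the following questions open.

- Our separation from **fps** uses marked nodes. Thinness is strictly more general than finite partitionwidth for structures, but we do not know whether thin universal models alone yield a rule set outside **fps**.
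- The results of [8] also cover homomorphism-closed queries that are expressible both in MSO and in universal second-order logic. Theorem 6 extends this to thin models, since it turns a thin countermodel into a tree-interpretable one. At marked nodes, our proof needs the datalog constituent. Which further queries can be handled there?
- Does decidability survive if ω-categorical structures are admitted without an effective list $\mathfrak K$?

## References

[1] S. Abramsky, A. Dawar, P. Wang. The pebbling comonad in finite model theory. *LICS*, 2017.

[2] S. Albrechtsen, R. W. Jacobs, P. Knappe, M. Pitz. Linked tree-decompositions into finite parts. arXiv:2405.06753, 2024.

[3] J.-F. Baget, M. Leclère, M.-L. Mugnier, E. Salvat. On rules with existential variables: Walking the decidability line. *Artificial Intelligence* 175, 2011.

[4] J.-F. Baget, M.-L. Mugnier, S. Rudolph. Bounded treewidth and the infinite core chase: Complications and workarounds toward decidable querying. *PODS*, 2023.

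[5] R. Berger. The undecidability of the domino problem. *Memoirs of the AMS* 66, 1966.

[6] A. Blumensath. A model-theoretic characterisation of clique width. *Annals of Pure and Applied Logic* 142, 2006.

[7] T. Feller, T. S. Lyon, P. Ostropolski-Nalewaja, S. Rudolph. Finite-cliquewidth sets of existential rules: Toward a general criterion for decidable yet highly expressive querying. *ICDT*, 2023. arXiv:2209.02464.

[8] T. Feller, T. S. Lyon, P. Ostropolski-Nalewaja, S. Rudolph. Decidability of querying first-order theories via countermodels of finite width. *Logical Methods in Computer Science* 21(2), 2025.

[9] P. Kanellakis, G. Kuper, P. Revesz. Constraint query languages. *Journal of Computer and System Sciences* 51, 1995.

[10] P. Kolaitis, M. Vardi. On the expressive power of Datalog: Tools and a case study. *Journal of Computer and System Sciences* 51, 1995.

[11] B. Marnette. Generalized schema-mappings: From termination to tractability. *PODS*, 2009.

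[12] M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[13] P. Ostropolski-Nalewaja, S. Rudolph. The sticky path to expressive querying: Decidability of navigational queries under existential rules. *KR*, 2024.

[14] M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Transactions of the AMS* 141, 1969.

[15] N. Robertson, P. Seymour, R. Thomas. Excluding infinite clique minors. *Memoirs of the AMS* 566, 1995.

[16] S. Shelah. The monadic theory of order. *Annals of Mathematics* 102, 1975.

[17] I. Walukiewicz. Monadic second-order logic on tree-like structures. *Theoretical Computer Science* 275, 2002.
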